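\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\title{Analyticity and kinks of the mass shell\\ in the translation invariant Nelson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the regularity of the mass shell of the massless Nelson model at every coupling strength and every total momentum, with or without ultraviolet cutoff. The mass shell is real analytic outside a locally finite family of spheres, and the velocity jumps across each of them. Off these spheres the infrared renormalized fiber operator has a non-degenerate ground state. Exceptional spheres do occur: we construct a cutoff function, constant near the origin, for which the mass shell is not differentiable.
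\end{abstract}

\section{Introduction}
This paper concerns a non-relativistic particle coupled linearly to a massless scalar field in three dimensions. The Hamiltonian decomposes into fiber operators $H(\xi)$ at fixed total momentum, and the mass shell is $\Sigma(\xi)=\inf\sigma(H(\xi))$. Since Fr\"ohlich's work \cite{F1,F2}, the infrared theory of this model has depended on the regularity of $\Sigma$. The velocity $\nabla\Sigma(\xi)$ fixes the cloud of soft bosons, and with it the representation in which a ground state should exist. Hasler and Herbst \cite{HH} used a non-zero derivative to exclude Fock ground states in a related model. Dam \cite{Dam} excluded them in the Nelson model at all couplings and momenta, by an argument designed to avoid the open question of differentiability. Dam and Hinrichs \cite{DH} then removed the ultraviolet cutoff.

At weak coupling and small momentum, dressed ground states were constructed by Pizzo \cite{Pi} and, without cutoff, by Bachmann, Deckert and Pizzo \cite{BDP}. With a cutoff, Abdesselam and Hasler \cite{AH} proved that $\Sigma$ is analytic at weak coupling on a ball of radius less than one. At arbitrary coupling, concavity of $\Sigma-\xi^2/2$ gives two derivatives almost everywhere. Hasler, Hinrichs and Siebert \cite{HHS} constructed dressed ground states at such points, for $|\xi|<1$ and with a cutoff. They left non-degeneracy and the removal of the cutoff open.

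We answer the regularity question without restricting the coupling or the momentum. At each point, either $\Sigma$ is real analytic and there is a unique dressed ground state, or the velocity jumps by a definite amount (Theorem \ref{main}). The second alternative cannot be removed, so the differentiability assumption avoided in \cite{Dam} is false in general (Theorem \ref{kink}). The example uses a specially designed cutoff. We do not know whether kinks occur for a sharp cutoff or without cutoff, and we do not treat the semi-relativistic model.

The guiding analogy is the one-dimensional Ising model with $1/r^2$ interaction. It has a phase transition \cite{FS}, and its order parameter is either zero or large \cite{Th,ACCN}; see \cite{Sp2} for the spin-boson model. No results on those models are used here. We add soft bosons shell by shell and dress each shell as Pizzo does \cite{Pi}, but the small parameter is the spread of velocities at one momentum, not the coupling. The main new step turns positivity of the semigroup \cite{F2,Mi} into a lower bound on tunnelling, which supplies the spectral gap needed to start the iteration.

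\section{Notation and preliminaries}
Let $\omega(k)=|k|$ and $m(k)=k$. The form factor $v\ge0$ is fixed in the next section. For a Borel set $S\subset\RR^3$, let $\cF_S$ be the bosonic Fock space over $L^2(S\cap\{v>0\})$, with vacuum $\Omega$. On it we write $N_S=d\Gamma(1)$, $E_S=d\Gamma(\omega)$, $P_S=d\Gamma(m)$ and $\varphi(g)=a(g)+a^\dagger(g)$. Weyl operators satisfy $W(f)^*a(k)W(f)=a(k)+f(k)$. We put $v_S=1_Sv$ and $\cF_\sigma=\cF_{\{|k|>\sigma\}}$. A \emph{shell} is a set $\{\sigma'<|k|\le\sigma\}$. Disjoint unions correspond to tensor products. Vectors are functions of finite boson configurations, and positivity of vectors and kernels refers to this picture.

We use the standard bound
\begin{equation}\label{phi}
\pm\varphi(g)\le\eps E_S+\eps^{-1}\|\omega^{-1/2}g\|^2.
\end{equation}
For a shell $S$ away from $0$, a real $u$ with $|u|<1$ and $f_u=v_S/(\omega-u\cdot m)$, completing the square gives
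\begin{equation}\label{square}
E_S-u\cdot P_S-\varphi(v_S)=W(f_u)\,d\Gamma(\omega-u\cdot m)\,W(f_u)^*-\textstyle\int vf_u .
\end{equation}
Closed sectorial forms are identified with their operators, and $L[\psi]=L[\psi,\psi]$. For $B\ge0$, let $\|L\|_B$ be the least constant with
\[
|L[\psi',\psi]|\le\|L\|_B\,\|B^{1/2}\psi'\|\,\|B^{1/2}\psi\|.
\]
For a vector of forms we add the norms of the components.

\section{The operator: basic properties and main results}
\noindent\textbf{Hypothesis 1.} $v=\mu\chi\omega^{-1/2}$, where $\mu>0$ and $\chi\ge0$ is bounded, measurable, rotation invariant and bounded away from zero near the origin.

\smallskip\noindent\textbf{Hypothesis 2.} Either $v\in L^2(\RR^3)$ or $\chi=1$.

\smallskip
Both are assumed throughout. The sign of $\mu$ can be changed by a unitary transformation. For $\sigma\ge0$ define on $\cF_\sigma$
\[
H_\sigma(\xi)=\tfrac12(\xi-d\Gamma(m))^2+d\Gamma(\omega)-\varphi(v),\qquad \Sigma_\sigma(\xi)=\inf\sigma(H_\sigma(\xi)),
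\]
and put $H=H_0$, $\Sigma=\Sigma_0$. If $\chi=1$, we cut $v$ off at $|k|=\Lambda$, add $\int_{|k|\le\Lambda}v^2/(\omega+k^2/2)$, and take the norm resolvent limit $\Lambda\to\infty$.

\begin{lemma}\label{basic}
The operators $H_\sigma(\xi)$ are selfadjoint and bounded below uniformly in $\xi$.
\begin{enumerate}
\item[(1)] The form domain is independent of $\xi$, and there is a vector of symmetric forms $\Pi=\Pi_\sigma(\xi)$ with
\begin{equation}\label{poly}
H_\sigma(\xi-q)=H_\sigma(\xi)-q\cdot\Pi+q^2/2.
\end{equation}
\item[(2)] $H_{\sigma'}(\xi)=H_\sigma(\xi-P_S)+E_S-\varphi(v_S)$ for $S=\{\sigma'<|k|\le\sigma\}$.
\item[(3)] There are a unitary $G$ on $\cF_1$ and a constant $C$ such that, for $\sigma\le1$ and all $\xi$, the form $G(H_\sigma(\xi)+C)G^*$ lies between $C^{-1}$ and $C$ times $(\xi-d\Gamma(m))^2+d\Gamma(\omega)+1$.
\item[(4)] $e^{-tH_\sigma(\xi)}$ has a non-negative kernel.
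\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in L^2$ use \eqref{phi} and the Trotter formula, with $G=1$ and $\Pi=\xi-d\Gamma(m)$. For $\chi=1$, the existence of the limit, statement (1) and statement (3) for $\sigma=1$ are Nelson's renormalization theorem \cite{Ne}; see \cite[Lemma 3.1, Theorem 3.3]{GW} and, for the fibers, \cite[Sections 2, 3]{DH}. Here $G$ is the Gross transformation, after which the interaction has relative form bound less than one. Statements (2) and (4) survive the limit, and (3) for $\sigma<1$ follows from (2) and \eqref{phi}.
\end{proof}

\begin{lemma}\label{shellbasic}
Each $\Sigma_\sigma$ is rotation invariant and $\Sigma_\sigma-\xi^2/2$ is concave. Moreover $\Sigma_\sigma\downarrow\Sigma$ locally uniformly as $\sigma\downarrow0$, and $\Sigma(0)\le\Sigma(\xi)\le\Sigma(\xi-q)+|q|$.
\end{lemma}
\begin{proof}
Rotation invariance is clear, and concavity follows from \eqref{poly}. Vectors without bosons below some $\sigma>0$ are a form core for $H(\xi)$, so $\Sigma_\sigma\downarrow\Sigma$ and Dini's theorem applies. Adding $n$ bosons of momentum close to $q/n$ to a trial state in $\cF_\sigma$, with $|q|/n<\sigma$, gives $\Sigma(\xi)\le\Sigma_\sigma(\xi-q)+|q|$. In particular, restoring the modes with $v=0$ would not change $\Sigma$. The minimum at $0$ is then Gross's theorem \cite{Gr} in the form of \cite[Section 4]{Dam}, and it survives the limit $\Lambda\to\infty$.
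\end{proof}

Call $u$ a \emph{supergradient} at $\xi$ if $\Sigma(\xi+p)\le\Sigma(\xi)+u\cdot p+p^2/2$ for all $p$. For $\xi\ne0$ the supergradients fill the segment between the two one-sided radial derivatives. At $\xi=0$ the only one is $0$. For $\sigma>0$ let $H^\sigma(\xi)=H_\sigma(\xi-P_S)+E_S$ with $S=\{|k|\le\sigma\}$. This is the operator on $\cF_0$ with the interaction switched off below $\sigma$. Our main results are the following.

\begin{theorem}\label{main}
For every $\mu>0$ and $R>0$ there are $c<1$ and $\eta>0$ with these properties.
\begin{enumerate}
\item[(1)] $\Sigma$ has Lipschitz constant at most $c$ on $\{|\xi|\le R\}$.
\item[(2)] $\Sigma$ is real analytic near $0$. For $0<r\le R$, either $\Sigma$ is real analytic near the sphere $|\xi|=r$, or its radial derivative drops by more than $\eta$ at $r$. The latter happens for at most $(R+1)/\eta$ radii.
\item[(3)] Let $\Sigma$ be differentiable at $\xi$, and put $f^\sigma=1_{\{\sigma<|k|\le1\}}v/(\omega-m\cdot\nabla\Sigma(\xi))$. As $\sigma\to0$, the operators $W(f^\sigma)^*H^\sigma(\xi)W(f^\sigma)$ converge in the strong resolvent sense to a selfadjoint operator with a non-degenerate ground state of energy $\Sigma(\xi)$.
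\end{enumerate}
\end{theorem}

\begin{theorem}\label{kink}
There are $\mu$ and $\chi$ as in Hypothesis 1, with $\chi$ compactly supported and constant near the origin, for which $\Sigma$ is not everywhere differentiable.
\end{theorem}

\section{Proof of Theorem \ref{main}}
We begin with part (1).

\begin{lemma}\label{speed}
On every ball the Lipschitz constant of $\Sigma$ is less than one.
\end{lemma}
\begin{proof}
It suffices to bound $u=\nabla\Sigma(\xi)$ where it exists. Take unit vectors $\psi_j$ in the spectral subspace of $H(\xi)$ for $[\Sigma(\xi),\Sigma(\xi)+1/j]$, and put $\phi_j=(H(\xi)-\Sigma(\xi))\psi_j$. By \eqref{poly}, the sequence $\Pi[\psi_j]$ is bounded and its limit points are supergradients, so it tends to $u$. Thus $B_k=H(\xi-k)+|k|-\Sigma(\xi)\ge0$ satisfies $B_k[\psi_j]\to|k|-u\cdot k+k^2/2$. For $s>0$, apply $(B_k+s)^{-1}$ to the pull-through formula of Lemma \ref{pull} and pair with $\psi_j$. Jensen's inequality gives
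\[
\frac{v(k)}{B_k[\psi_j]+s}\le2\|a(k)\psi_j\|+s^{-1}\|a(k)\phi_j\|.
\]
Square, integrate against $|k|\,dk$ over $|k|\le1$, and use Lemma \ref{basic}(3). Letting $j\to\infty$ and then $s\to0$, we obtain
\[
\int_{|k|\le1}\frac{\mu^2\chi^2\,dk}{(|k|-u\cdot k+k^2/2)^2}\le C
\]
uniformly for $\xi$ in the ball. The left side is lower semicontinuous on $|u|\le1$ and diverges logarithmically for $|u|=1$.
\end{proof}

Fix $R$ and $|\xi_0|\le R$. By concavity, the Lipschitz bound of Lemma \ref{speed} passes to $\Sigma_\sigma$ on smaller balls, up to $o(1)$. Since also $\Sigma_\sigma\ge\Sigma(0)$, there is $c=c(R)<1$, bounding all supergradients at $\xi_0$, such that for all small $\sigma$
\begin{equation}\label{cone}
\Sigma_\sigma(\xi_0-q)\ge\Sigma_\sigma(\xi_0)-c|q|\qquad(q\in\RR^3).
\end{equation}
In this section $C$ depends only on $\mu,\chi,R$, and $C_\theta$ may also depend on a ratio $\theta$ of scales.

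For small $\sigma$ and a possibly empty shell $S'=\{\sigma'<|k|\le\sigma\}$, define the \emph{reference family}
\[
A(q)=H_\sigma(\xi_0-q-P_{S'})-\Sigma_\sigma(\xi_0)+E_{S'}+|q|.
\]
Adjoining a further shell $S$ gives the reference family
\[
A^S(q)=A(q+P_S)+E_S+|q|-|q+P_S|\ge A(q+P_S).
\]

\begin{lemma}\label{ref}
Every reference family satisfies
\begin{equation}\label{refeq}
A(q)\ge(1-c)(|q|+E_{S'}),\qquad A(q+p)\le2A(q)+2|p|+p^2.
\end{equation}
In particular $C^{-1}A(q)\le A(0)+|q|\le CA(q)$ for $|q|\le1$. Let $0<\varrho\le1$, $B=A(0)+\varrho$ and $\|D\|_*=\varrho^{-1}\|B^{1/2}DB^{1/2}\|$. Then $\|\cdot\|_*$ is submultiplicative, and
\[
\|(A(q)+s)^{1/2}D(A(q)+s)^{-1/2}\|\le C\|D\|_*\qquad(q\in\RR^3,\ s\ge\varrho).
\]
\end{lemma}
\begin{proof}
The first inequality is \eqref{cone}. The polynomial $b(q)=A(q)-|q|$ satisfies $b(q+p)+b(q-p)=2b(q)+p^2$ and $b(q-p)\ge-|q-p|$, which gives the second. Submultiplicativity follows from $B\ge\varrho$.

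Put $d=s+|q|+q^2$. Then $A(q)+s\le C(d/\varrho)B$, so it remains to prove
\[
\|B^{-1/2}(A(q)+s)^{-1/2}\|^2\le C/(\varrho d).
\]
For $q^2\le s+|q|$ this follows from \eqref{refeq}. Otherwise $|q|>1$. We then use $B\ge\varrho(A(0)+1)$ and $\|(A(0)+1)^{-1/2}(A(q)+1)^{-1/2}\|\le C/|q|$. The last bound follows from Lemma \ref{basic}(3), since one of $|\xi_0-d\Gamma(m)|$ and $|\xi_0-q-d\Gamma(m)|$ is at least $|q|/2$.
\end{proof}

A \emph{polynomial family} with data $(u,V)$ is a family of forms
\[
L(q)=L(0)-q\cdot(u+V)+q^2/2,\qquad u\in\CC^3,
\]
on the form domain of $A$. We write $V(q)=V-q$ and measure the size of $V$ at scale $\sigma$ by
\[
[V]_\sigma=\sup_{q\in\RR^3,\ s\ge\sigma}(\sigma s)^{1/2}\,\|V(q)\|_{A(q)+s}.
\]
From now on assume that \emph{all supergradients at $\xi_0$ lie within $\eta\in(0,1]$ of one of them}, denoted $u_*$. We show that $\Sigma$ is analytic near $\xi_0$ if $\eta$ is below a threshold depending only on $\mu,\chi,R$.

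\begin{lemma}\label{vel}
For small $\sigma$ and $S'=\emptyset$, the form $V=\Pi_\sigma(\xi_0)-u_*$ satisfies $[V]_\sigma\le C\eta$.
\end{lemma}
\begin{proof}
There is $r\in(0,\eta]$ with $\Sigma(\xi_0-p)\ge\Sigma(\xi_0)-u_*\cdot p-2\eta r$ for $|p|=r$. For small $\sigma$ the same holds for $\Sigma_\sigma$ with $3\eta r$. By \eqref{poly}, $e\cdot V\le A(0)/r+4\eta$ for every unit vector $e$. Similarly, $H_\sigma(\xi_0-q-\lambda e)\ge\Sigma_\sigma(\xi_0)-|q|-\lambda$ gives
\[
e\cdot V(q)\le A(q)/\lambda+2+\lambda/2\qquad(\lambda>0).
\]
Use the first bound for $|q|\le1$, and the second with $\lambda=1$ for $|q|>1$. This yields $e\cdot V(q)\le C(A(q)/r+\eta)$ for all $q$, which is the claim for $\sigma\le s\le1$ once $\sigma\le\eta^2r^2$. For $s>1$ take $\lambda=\sqrt s$.
\end{proof}

The next lemma adds and dresses one shell.

\begin{lemma}\label{dress}
Let $L$ have data $(u,V)$ with $|u|\le(1+c)/2$, and let $S=\{\sigma'<|k|\le\sigma\}$ with $\sigma'\ge\theta\sigma$ and $\sigma\le1$. Put $f=v_S/(\omega-u\cdot m)$ and
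\begin{gather*}
Z=\int kf(k)\bigl(a(k)+a^\dagger(k)\bigr)dk+\int kf^2,\qquad L^S(q)=L(q+P_S)+E_S,\\
I(q)=-\tfrac12\bigl(V(q+P_S)\cdot Z+Z\cdot V(q+P_S)\bigr)+\tfrac12Z^2.
\end{gather*}
Then $L^S+I$ is a polynomial family with data $(u,V-P_S-Z)$, and for $s\ge\theta\sigma$
\[
\|I(q)\|_{A^S(q)+\theta\sigma}\le C_\theta([V]_\sigma+\sigma),\qquad\|Z\|_{A^S(q)+s}\le C_\theta(\sigma/s)^{1/2}.
\]
If $u$ is real, $L(q)=H_\sigma(\xi-q)$ and the first bound is small, then
\begin{equation}\label{weyl}
W(f)^*H_{\sigma'}(\xi-q)W(f)=L^S(q)+I(q)-\textstyle\int vf.
\end{equation}
\end{lemma}
\begin{proof}
We have $\|mf\|\le C\sigma$, $|\int kf^2|\le C\sigma$ and $\sigma N_S\le C_\theta A^S(q)$. This bounds $Z$, $Z^2$ and the commutator of $P_S$ with $Z$. The constant part of $Z$ is handled by the definition of $[V]_\sigma$ with $s=\sigma$.

It remains to treat $V(q+P_S)\int kf(k)a(k)\,dk$; the term with $a^\dagger$ on the left is symmetric. Let $\psi'$ and $\psi$ have $n$ and $n+1$ bosons in $S$. For a configuration $\zeta$ in $S$ of total momentum $p_\zeta$, the matrix element is
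\[
\sqrt{n+1}\iint kf(k)\cdot V(q+p_\zeta)[\psi'(\zeta),\psi(\zeta,k)]\,dk\,d\zeta.
\]
Apply the definition of $[V]_\sigma$ with $s=(n+1)\sigma$, and use $A(q+p_\zeta)\le2A(q+p_\zeta+k)+3\sigma$. By Cauchy--Schwarz the matrix element is at most
\[
C[V]_\sigma\,\|(A^S(q)+s)^{1/2}\psi'\|\,\|(A^S(q)+s)^{1/2}\psi\|.
\]
On these sectors $s\le C_\theta(A^S(q)+\theta\sigma)$, so we may sum over $n$.

For \eqref{weyl}, note that $W(f)^*P_SW(f)=P_S+Z$. Expand by \eqref{poly} and cancel the linear terms by \eqref{square}. The computation is valid on vectors $\psi$ with $N_S^j\psi$ in the form domain for all $j$. These form a $W(f)$-invariant form core for both sides.
\end{proof}

We come to the non-perturbative step.

\begin{lemma}\label{gap}
There is $\gamma\in(0,1-c]$, depending only on $\mu,\chi,R$, such that the following holds if $\eta$ is small. For arbitrarily small $\sigma$, the operator $A_\sigma=H_\sigma(\xi_0)-\Sigma_\sigma(\xi_0)$ has a one-dimensional kernel, and $A_\sigma\ge\gamma\sigma$ on its orthogonal complement.
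\end{lemma}
\begin{proof}
\emph{Step 1.} Let $\sigma'=\theta\sigma$, $S=\{\sigma'<|k|\le\sigma\}$ and $\hat A_\sigma=A_\sigma(1+A_\sigma)^{-1}$. Apply Lemmas \ref{vel} and \ref{dress} with $u=u_*$, and put $\eps=C_\theta(\eta+\sigma)\le\frac12$. Since $\inf\sigma(A^S(0))=0$, equation \eqref{weyl} gives
\[
W(f)^*A_{\sigma'}W(f)\ge\tfrac12A^S(0)-2\eps\sigma'.
\]
By Lemma \ref{ref}, $A^S(0)\ge C^{-1}(\hat A_\sigma+\sigma'N_S)$. Let $\cP$ project the factor $\cF_S$ onto $W(f)\Omega$. Then
\[
Y:=\hat A_\sigma+\sigma'(1-\cP)\le C(A_{\sigma'}+\eps\sigma').
\]
Now $0\le Y\le2$, and $x/(1+x)$ is operator monotone. Hence
\begin{equation}\label{Y}
Y\le C_1^2(\hat A_{\sigma'}+\eps\sigma'),
\end{equation}
with $C_1\ge1$ independent of $\theta$. Fix $\lambda=\sqrt{1-c}/(16C_1)$ and $\theta=1/(16C_1^2)$. Take $\eta$ and $\sigma$ so small that $2\sqrt\eps\le\lambda$.

\emph{Step 2.} Say that a trace class operator $X$ on $\cF_\sigma$ has \emph{low energy} if
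\[
\|\hat A_\sigma^{1/2}X\|_1+\|X\hat A_\sigma^{1/2}\|_1\le\lambda\sigma^{1/2}\|X\|_1 .
\]
Let $X$ on $\cF_{\sigma'}$ have low energy, and put $X'=\operatorname{Tr}_{\cF_S}(1_{\{E_S\le\sqrt\sigma\}}X)$. We claim that $X'$ has low energy and $\|X'\|_1\ge\frac12\|X\|_1$. By \eqref{Y},
\[
\|Y^{1/2}X\|_1+\|XY^{1/2}\|_1\le2C_1\lambda\sigma'^{1/2}\|X\|_1.
\]
Thus $\|X-\cP X\cP\|_1\le\frac18\|X\|_1$. In the state $W(f)\Omega$, the event $E_S>\sqrt\sigma$ has probability at most $C\sqrt\sigma\le\frac18$. Therefore $\|X'\|_1\ge(\frac{49}{64}-\frac18)\|X\|_1\ge\frac12\|X\|_1$. The partial trace contracts the trace norm, $\hat A_\sigma\le Y$, and $4C_1\theta^{1/2}=1$. So $X'$ has low energy.

\emph{Step 3.} Fix a small $\sigma_0\le\frac14$, and put $\sigma_n=\theta^n\sigma_0$ and $\gamma=\lambda^2/4$. By Lemmas \ref{pos} and \ref{hvz}, $A_{\sigma_n}$ has a unique, strictly positive ground state and discrete spectrum below $(1-c)\sigma_n$. Suppose it has an eigenvalue $\kappa\in(0,\gamma\sigma_n)$. A real eigenvector then changes sign; write it as $\Psi_+-\Psi_-$ with disjoint supports. With $A=A_{\sigma_n}$, the eigenvalue equation gives
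\[
0\le\langle\Psi_+,e^{-tA}\Psi_-\rangle=\langle\Psi_\pm,e^{-tA}\Psi_\pm\rangle-e^{-t\kappa}\|\Psi_\pm\|^2\le t\kappa\|\Psi_\pm\|^2 .
\]
So the normalized vectors $\psi_\pm$ satisfy $A[\psi_\pm]\le\kappa$ and $\langle\psi_+,e^{-2A}\psi_-\rangle\le2\kappa$.

In particular $|\psi_+\rangle\langle\psi_-|$ has low energy. Applying Step 2 $n$ times, we obtain a low energy operator
\[
X_0=\int|\psi_+(\zeta)\rangle\langle\psi_-(\zeta)|\,d\zeta\quad\text{on }\cF_{\sigma_0},\qquad\|X_0\|_1\ge2^{-n}.
\]
The integral runs over a set of configurations in $\{\sigma_n<|k|\le\sigma_0\}$ of total energy at most $\sum_j\sqrt{\sigma_j}\le1$. Dropping the interaction with these modes decreases the kernel of the semigroup, by Duhamel's formula. Lemma \ref{pos} therefore gives
\[
\langle\psi_+,e^{-2A}\psi_-\rangle\ge C^{-1}\langle\phi,X_0\phi\rangle
\]
for a strictly positive $\phi\in\cF_{\sigma_0}$ independent of $n$.

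Let $\cP_0$ be the finite rank spectral projection of $A_{\sigma_0}$ for $[0,(1-c)\sigma_0/2]$. Low energy implies $\|\cP_0X_0\cP_0\|_1\ge\frac12\|X_0\|_1$. The operators $X$ with non-negative kernel, $\|X\|_1\le1$ and $\|\cP_0X\cP_0\|_1\ge\frac12$ form a weak-$*$ compact set. On it $\langle\phi,X\phi\rangle$ is continuous and strictly positive. Hence $\kappa\ge c'2^{-n}$ with $c'>0$ independent of $n$. As $\kappa<\gamma\sigma_0\theta^n$ and $\theta\le\frac1{16}$, this is impossible for large $n$.
\end{proof}

\begin{lemma}\label{centre}
Suppose $A(0)\Phi=0$, $\|\Phi\|=1$ and $A(0)\ge\gamma\sigma$ on $\Phi^\perp$, with $\sigma\le1$.
\begin{enumerate}
\item[(1)] If $V[\Phi]=0$, then $[V]_{\theta\sigma}\le C\theta^{1/2}([V]_\sigma+\sigma)$ for all $\theta\in(0,1)$.
\item[(2)] Let $L^0$ and $L'$ be polynomial families, the latter with data $(u',V')$. Suppose that for all $q$
\[
\|L^0(q)+|q|-A(q)\|_{A(q)}\le\tfrac12,\qquad\|L'(q)-L^0(q)\|_{A(q)+\sigma}\le\eps,
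\]
where $\eps$ is small. Then there are $z\in\CC$ and an operator $T$, with $|z|\le C\eps\sigma$ and $\|T^{\pm1}-1\|\le C\eps$, such that $L=T^{-1}(L'-z)T$ is a polynomial family with
\[
\|L(q)-L^0(q)\|_{A(q)}\le C\eps .
\]
It has data $(u,V)$ with $V[\Phi]=0$, $|u-u'|\le2[V']_\sigma$ and $[V]_\sigma\le4[V']_\sigma$. All these objects depend holomorphically on $L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only $\theta\sigma\le s\le\sigma$ needs attention. If $|q|\ge\sigma$, then $A(q)+\sigma\le CA(q)$, and the bound at $s=\sigma$ suffices. If $|q|\le\sigma$, then $A(0)+|q|\le CA(q)$. For $\psi,\psi'\perp\Phi$ the gap gives
\begin{gather*}
|V[\Phi,\psi]|+|V[\psi,\Phi]|\le C[V]_\sigma\,\sigma^{-1/2}\|A(0)^{1/2}\psi\|,\\
|V[\psi',\psi]|\le C[V]_\sigma\,\sigma^{-1}\|A(0)^{1/2}\psi'\|\,\|A(0)^{1/2}\psi\|.
\end{gather*}
Together with $\|q\|_{A(q)+s}\le C$, this proves (1).

(2) Put $B=A(0)+\sigma$. The form $L^0(0)$ vanishes if either argument is $\Phi$, and its real part is at least $A(0)/2$. So $\|B^{1/2}(L^0(0)-w)^{-1}B^{1/2}\|\le C$ on the circle $|w|=\gamma\sigma/4$. By a Neumann series, the Riesz projection $\cP$ of $L'(0)$ for this circle satisfies $\|\cP-\cP_0\|_*\le C\eps$, where $\cP_0=|\Phi\rangle\langle\Phi|$ and $\varrho=\sigma$. It has rank one, and its eigenvalue obeys $|z|\le C\eps\sigma$. Set
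\[
T=1+(\cP-\cP_0)(2\cP_0-1).
\]
Then $T\cP_0=\cP T$ and $\|T^{\pm1}-1\|_*\le C\eps$.

Lemma \ref{ref}, applied to $T^{\pm1}-1$ and their adjoints, shows that $D(q)=L(q)-L^0(q)$ satisfies $\|D(q)\|_{A(q)+\sigma}\le C\eps$. This is the claim for $|q|\ge\sigma$. It is also the claim for $q=0$, since $D(0)$ vanishes if either argument is $\Phi$. Finally $D$ is affine in $q$, so $D(q)=(1-t)D(0)+tD(q/t)$ with $t=|q|/\sigma$ covers $0<|q|<\sigma$.

The same lemma gives $[T^{-1}V'T]_\sigma\le2[V']_\sigma$. We move the expectation of this form in $\Phi$ into $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a new $\theta$ with $4C\theta^{1/2}\le\frac12$, where $C$ is the constant in Lemma \ref{centre}(1). Then take $\eta$ small, and a small $\sigma_0$ as in Lemma \ref{gap}, with ground state $\Phi$. Put $\sigma_n=\theta^n\sigma_0$ and $S_n=\{\sigma_{n+1}<|k|\le\sigma_n\}$. Let $A_0$ be the reference family for $\sigma_0$ with $S'=\emptyset$, and let $A_{n+1}=A_n^{S_n}$. By \eqref{refeq}, $A_n(0)$ has kernel $\CC\Phi\otimes\Omega$ and gap at least $\gamma\sigma_n$.

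Let $\xi\in\CC^3$ with $|\xi-\xi_0|<\eta\sigma_0$. Apply Lemma \ref{centre}(2) to
\[
L^0(q)=A_0(q)-|q|,\qquad L'(q)=H_{\sigma_0}(\xi-q)-\Sigma_{\sigma_0}(\xi_0),
\]
the latter defined by \eqref{poly}. By Lemma \ref{vel} we may take $\eps=C\eta$. Call the results $L_0,z_0,T_0$.

Suppose $L_n$ has been constructed, with data $(u_n,V_n)$, and put $\eta_n=[V_n]_{\sigma_n}$. Form $f_n$ and $I$ as in Lemma \ref{dress}. Apply Lemma \ref{centre}(2) at scale $\sigma_{n+1}$ to $L^0=L_n^{S_n}$ and $L'=L^0+I$, with $\eps_n=C_\theta(\eta_n+\sigma_n)$. This gives $L_{n+1},z_{n+1},T_{n+1}$. Adjoining a shell does not increase $\delta_n=\sup_q\|L_n(q)+|q|-A_n(q)\|_{A_n(q)}$. So Lemmas \ref{dress} and \ref{centre} yield
\[
\eta_{n+1}\le\tfrac12\eta_n+C_\theta\sigma_n,\qquad\delta_{n+1}\le\delta_n+C\eps_n,\qquad|u_{n+1}-u_n|\le C\eps_n.
\]
Thus $\eps_n$ decays geometrically and $\sum\eps_n\le C_\theta(\eta+\sigma_0)$. The conditions $\delta_n\le\frac12$ and $|u_n|\le(1+c)/2$ persist, and the construction never stops. The functions
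\[
\Sigma^{(n)}(\xi)=\Sigma_{\sigma_0}(\xi_0)+\sum_{j\le n}z_j-\sum_{j<n}\int vf_j
\]
are holomorphic on a fixed complex ball. They converge uniformly there, since the increments are $O(\sigma_j)$.

Let $\xi$ be real, $\mathcal T_n=T_0\cdots T_n$ and $F_n=\sum_{j<n}f_j$. We claim that
\begin{equation}\label{similar}
L_n(q)+\Sigma^{(n)}(\xi)=\mathcal T_n^{-1}W(F_n)^*H_{\sigma_n}(\xi-q)W(F_n)\mathcal T_n.
\end{equation}
Suppose this holds for $n$. The operator $L_n(0)$ is accretive, and $\Phi\otimes\Omega$ spans its kernel and that of its adjoint. Hence $\Sigma^{(n)}(\xi)=\Sigma_{\sigma_n}(\xi)$, and $u_n$ is the expectation of $\Pi$ in the ground state. So $u_n$ is real, and \eqref{weyl} gives \eqref{similar} for $n+1$.

Therefore $\Sigma=\lim\Sigma^{(n)}$ is analytic near $\xi_0$. On $[0,R]$ the function $\Sigma'(r)-r$ decreases from $0$ by at most $R+1$, which bounds the number of jumps. This proves (2).

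For (3) take $\xi=\xi_0$. Let $M_n=L_n(P_S)+E_S$ and $A_\infty=A_n^S(0)$, where $S=\{|k|\le\sigma_n\}$. The operator $A_\infty$ is independent of $n$ and has a one-dimensional kernel. We have
\[
\|M_n-A_\infty\|_{A_\infty}\le\tfrac12,\qquad\|M_{n+1}-M_n\|_{A_\infty}\le C\eps_n .
\]
So $M_n$ converges in the norm resolvent sense to an accretive operator with the same kernel as $A_\infty$. By \eqref{similar}, $M_n+\Sigma_{\sigma_n}(\xi)$ is $H^{\sigma_n}(\xi)$ conjugated by $W(F_n)\mathcal T_n$. The operators $\mathcal T_n^{\pm1}$ converge in norm. Also $u_n\to\nabla\Sigma(\xi)$ geometrically, so $F_n-f^{\sigma_n}$ converges in $L^2$. This proves (3) along $\sigma_n$. For $\sigma_{n+1}<\sigma<\sigma_n$, Lemma \ref{dress} shows that the partial shell changes $M_n$ by $O(\eps_n)$ in $\|\cdot\|_{A_\infty+1}$, so the limit is the same.
\end{proof}

\section{Proof of Theorem \ref{kink}}
The form factor has three parts. A thin shell of hard bosons makes the energy non-convex. A strongly coupled soft shell turns this into two almost degenerate states with different velocities. A tail $g\omega^{-1/2}$ prevents these states from mixing. Fix a unit vector $e$. We identify radial functions with their restrictions to $\RR e$.

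For the hard part let $v$ be constant on $\{||k|-11|\le\delta\}$, with $\delta\le1$ and $L^2$-norm $t\le1$. Let $H^\sharp(Q)$ be the fiber operator with these modes only, and $\Sigma^\sharp(Q)$ its lowest energy. The next lemma exploits a logarithmic divergence familiar from the two-dimensional polaron \cite{Sp1}.

\begin{lemma}\label{hard}
We have $\Sigma^\sharp\ge-\frac15$, and $\frac12Q^2-\frac15\le\Sigma^\sharp(Q)\le\frac12Q^2$ for $|Q|\le3$. For suitable $t$ and $\delta$, the function $\Sigma^\sharp$ is smooth with positive Hessian on $|Q|\le3$, and $\Sigma^\sharp(x_1)\le x_1-2$ for some $x_1>3$.
\end{lemma}
\begin{proof}
The bounds follow from \eqref{phi} with $\eps=\frac12$. For $t=0$ and $|Q|\le3$ the ground state has a gap. So perturbation theory gives a positive Hessian for a small $t>0$, uniformly in $\delta$. Fix this $t$.

Put $d(k)=|k-11e|$ and $Y=\int v^2/(d^2+\delta^2)$. Then $Y\to\infty$ as $\delta\to0$. Let $h$ be the normalized multiple of $v/(d^2+\delta^2)$, so that $\int d^2h^2\le\langle v,h\rangle^2/Y$. Given $L\ge2$, choose $n$ with $L\le\sqrt{n+1}\langle v,h\rangle\le L+1$, and put $x=n\int e\cdot k\,h^2$. Use the trial state $(h^{\otimes n}+h^{\otimes(n+1)})/\sqrt2$ at momentum $xe$. Since $|k|-e\cdot k\le d^2$ on the shell,
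\[
\Sigma^\sharp(x)-x\le C+C(L+1)^2/Y-L.
\]
Take $L$ large and then $\delta$ small. The lower bound on $[0,3]$ forces $x>3$.
\end{proof}

For $|u|<1$ let $J(u)=\frac12\int_{S^2}(1-u\cdot n)^{-1}dn$, and for $M>0$ put
\[
J_M^*(q)=\max_{|u|<1}\bigl(u\cdot q-MJ(u)\bigr),\qquad\Sigma_\cl(\xi)=\min_Q\bigl(\Sigma^\sharp(Q)+J_M^*(\xi-Q)\bigr).
\]
The function $J_M^*$ is smooth and radial, with bounded positive Hessian and $|\nabla J_M^*|<1$. It tends to $|q|$ locally uniformly as $M\to0$. In particular, $\Sigma_\cl$ has Lipschitz constant less than one on every ball.

\begin{lemma}\label{classical}
There are $M>0$ and $\xi_*\in\RR e$ such that the minimum defining $\Sigma_\cl(\xi_*)$ is attained at exactly two points $Q_1,Q_2\in\RR e$, both non-degenerate. Each $H^\sharp(Q_i)$ has a simple isolated ground state $\Phi_i$, and $\nabla\Sigma^\sharp(Q_i)=\bar u_ie$ with $-1<\bar u_2<\bar u_1<1$.
\end{lemma}
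\begin{proof}
Any minimizer satisfies $\Sigma^\sharp(Q-k)+|k|>\Sigma^\sharp(Q)$ for $k\ne0$. By Lemmas \ref{pos} and \ref{hvz}, the ground state at $Q$ is simple and isolated, so $\Sigma^\sharp$ is analytic near $Q$. Also $|Q|\ne3$, since $\Sigma^\sharp(3)>\Sigma^\sharp(1)+2$. For $\xi=xe$ with $x>0$, minimizers have the form $re$ with $r>0$, and
\[
x=r+MJ'(u),\qquad u=(\Sigma^\sharp)'(r).
\]
The Hessian perpendicular to $e$ is $x/r$ times that of $J_M^*$, so it is positive.

For small $M$, Lemma \ref{hard} shows that all minimizers have $r<3$ at $x=1$, and $r>3$ at $x=x_1$. By connectedness, both kinds occur at some $x$. The minimizer below $3$ is unique and non-degenerate. Its value $V_1(x,M)$ is locally smooth, with $\partial_xV_1=u_1$ and $\partial_MV_1=-J(u_1)$, where $u_1$ is its velocity. A minimizer above $3$ has velocity $u<u_1$ and is a zero of
\[
D(r,M)=\Sigma^\sharp(r)+M\bigl(uJ'(u)-J(u)\bigr)-V_1\bigl(r+MJ'(u),M\bigr).
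\]
At such a zero,
\[
\partial_MD=J(u_1)-J(u)-(u_1-u)J'(u)>0,\qquad\partial_rD=(u-u_1)\bigl(1+MJ''(u)(\Sigma^\sharp)''(r)\bigr).
\]
So these zeros lie on countably many smooth curves $M=M(r)$, and degenerate minimizers are critical points of $M(r)$. By Sard's theorem they occur only for a null set of $M$. The non-degenerate ones lie on countably many curves $x=x(M)$, of slope $(J(u)-J(u_1))/(u-u_1)$. Two different minimizers above $3$ would give a transversal crossing of two such curves, which happens for only countably many $M$. Take any small $M$ outside these two sets.
\end{proof}

We now complete the form factor. For a small parameter $s>0$ put
\[
v=(M/s)^{1/2}\omega^{-1/2}\ \text{ on }\ \{s/2<|k|\le s\},\qquad v=g\,\omega^{-1/2}\ \text{ on }\ \{|k|\le\sigma_0\},
\]
where $\sigma_0=\eps_0s$ and $\eps_0\le\frac12$ is fixed in Lemma \ref{two}. Outside the three parts $v=0$. Choose $g$ so that
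\begin{equation}\label{g}
\frac{g^2}2\int_{S^2}\Bigl(\frac1{1-\bar u_1e\cdot n}-\frac1{1-\bar u_2e\cdot n}\Bigr)^2dn\ge3.
\end{equation}
Constants $C$ may now depend on $t,\delta,M,g$, but not on $s$. Since $\|\omega^{-1/2}v\|\le C$, we have $\Pi^2\le C(H_\sigma(\xi)+C)$.

Let $\xi\in\RR e$, $A=H_\sigma(\xi)-\Sigma_\sigma(\xi)$ and $\bar A=\min(A,\sqrt\sigma)$. Given $\gamma\in(0,1)$, we say that $H_\sigma(\xi)$ has \emph{two levels with parameters} $\tau,y,u_1>u_2$ if $A$ has a spectral projection $\cP$ of rank two with
\[
\|A\cP\|\le\tau\sigma,\qquad A\cP^\perp\ge\gamma\sigma\cP^\perp,\qquad\sigma\|\bar A^{-1/2}\cP^\perp\Pi\cP\|^2\le y,
\]
and $e\cdot\cP\Pi\cP$ has eigenvalues $u_1,u_2$ on $\Ran\cP$. By symmetry under rotations and reflections fixing $e$, the other components of $\cP\Pi\cP$ vanish.

\begin{lemma}\label{two}
As $s\to0$, $\Sigma_\sigma\to\Sigma_\cl$ locally uniformly, and uniformly in $\sigma\le\sigma_0$. There are $\eps_0>0$ and $\xi_0=\xi_*+O(s)$ such that, for any $\gamma\in(0,1)$, $H_{\sigma_0}(\xi_0)$ has two levels with $\tau,y\to0$ and $u_i\to\bar u_i$.
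\end{lemma}
\begin{proof}
Let $S=\{s/2<|k|\le s\}$ and $T=E_S-\varphi(v_S)$, so that $H_{\sigma_0}(\xi)=H^\sharp(\xi-P_S)+T$. By \eqref{square},
\[
D_u:=T-u\cdot P_S+MJ(u)\ge0.
\]
A smooth quadratic partition of unity in $P_S$ at length $\ell$ changes $T$ by at most $Cs^2\ell^{-2}(T+C)$, since $\|v_S\|^2\le Cs$. Take $\ell=\sqrt s$, and in each cell take $u=\nabla J_M^*$ at the centre. This gives
\begin{equation}\label{lower}
T\ge J_M^*(P_S)-Cs(T+C).
\end{equation}
Coherent trial states give the matching upper bound, so $\Sigma_{\sigma_0}=\Sigma_\cl+O(s)$ locally uniformly. By \eqref{phi},
\[
\inf_q\bigl(\Sigma_{\sigma_0}(\xi-q)+(1-\eps)|q|\bigr)-Cs/\eps\le\Sigma_\sigma(\xi)\le\Sigma_{\sigma_0}(\xi).
\]
Letting $s\to0$ and then $\eps\to0$ proves the first claim.

Put $\xi_0=\xi_*-spe$, with $p$ fixed below, and $K=(H_{\sigma_0}(\xi_0)-\Sigma_\cl(\xi_*))/s$. Let $q_i=\xi_*-Q_i$ and $f_i=f_{\bar u_ie}$. Rescaling $k=s\kappa$ identifies $\cF_S$ with a fixed Fock space, and $mf_i$ with $\sqrt s\,h_i$ for a fixed $h_i$. Define $\iota_i\zeta=\Phi_i\otimes W(f_i)\zeta$. In this state $P_S$ concentrates at $q_i$ if $N[\zeta]$ is bounded. Such vectors are therefore asymptotically orthogonal for different $i$.

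\emph{Localization.} Let $\|\psi\|=1$ and $K[\psi]\le L$. By \eqref{lower} and Lemma \ref{classical}, each of
\[
\min\bigl(\operatorname{dist}(P_S,\{q_1,q_2\})^2,1\bigr),\qquad (H^\sharp-\Sigma^\sharp)(\xi_0-P_S),\qquad T-J^*_M(P_S)
\]
has expectation at most $C_Ls$. Localize $P_S$ near $q_1$ and $q_2$ at a fixed small length, and use $D_{\bar u_ie}\le T-J_M^*(P_S)+C|P_S-q_i|^2$. With \eqref{square} and the gap of $H^\sharp$ near $Q_i$, we get
\begin{equation}\label{loc}
\psi=\iota_1\zeta_1+\iota_2\zeta_2+o(1),\qquad N[\zeta_i]\le C_L.
\end{equation}

\emph{The limit operator.} Let $\omega_i=|\kappa|-\bar u_ie\cdot\kappa$ and
\[
B_i=d\Gamma(\omega_i)+\tfrac12\varphi(h_i)\cdot\nabla^2\Sigma^\sharp(Q_i)\,\varphi(h_i)-\bar u_ip.
\]
We have $2\int h_ih_i^{T}/\omega_i=M\nabla^2J(\bar u_ie)$. So non-degeneracy of $Q_i$ says exactly that the classical quadratic form of $B_i$ is positive definite. The perturbation has finite rank. Hence an implementable Bogoliubov transformation turns $B_i$ into a constant plus $d\Gamma(\tilde\omega_i)$, with $\tilde\omega_i$ bounded and boundedly invertible \cite{NNS}. Thus $B_i$ has a simple isolated ground state, $B_i\le C(N+1)$, and all powers of $N$ are bounded on its bounded spectral subspaces. Choose $p$ so that the two ground state energies have a common value $z$. Let both gaps be at least $4\gamma_0$.

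Put $A_i=H^\sharp(Q_i)-\Sigma^\sharp(Q_i)$ and $V_i=\Pi^\sharp(Q_i)-\bar u_ie$. Then
\[
sW(f_i)^*KW(f_i)=A_i+Z\cdot V_i+\tfrac12Z^2+s\bigl(d\Gamma(\omega_i)-\bar u_ip\bigr),
\]
where $Z=-\sqrt s\,\varphi(h_i)-s\,d\Gamma(\kappa)-spe$. For a unit vector $\zeta$ in the spectral subspace $\{B_i\le L'\}$, define
\[
\tilde\zeta=W(f_i)\bigl(\Phi_i\otimes\zeta-A_i^{-1}V_i\Phi_i\cdot Z\zeta\bigr)=\iota_i\zeta+O(\sqrt s).
\]
Use the perturbation formula $\nabla^2\Sigma^\sharp(Q_i)=1-2\langle V_i\Phi_i,A_i^{-1}V_i\Phi_i\rangle$. It gives
\[
K\tilde\zeta=\iota_iB_i\zeta+W(f_i)w+O(\sqrt s),
\]
where $w\in\Phi_i^\perp\otimes\cF_S$ has bounded norm and bounded $N[w]$. By \eqref{loc}, $W(f_i)w$ is asymptotically orthogonal to all vectors of bounded $K$-energy.

Let $\cP$ be the spectral projection of $K$ for $(-\infty,z+2\gamma_0]$, and put $\mathcal J\psi=(1_{\{B_i\le L'\}}\iota_i^*\psi)_{i=1,2}$. We have shown that
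\[
\|(\mathcal JK-(B_1\oplus B_2)\mathcal J)\cP\|\to0.
\]
By \eqref{loc}, $\mathcal J$ is isometric on $\Ran\cP$ up to $C/L'+o(1)$. The excited spectrum of $B_1\oplus B_2$ lies at least $2\gamma_0$ above that of $K$ on $\Ran\cP$. By the standard estimate for the Sylvester equation, the excited part of $\mathcal J\cP$ tends to zero. So $\cP$ has rank at most two, and $K=z+o(1)$ on its range. The trial vectors $\tilde\zeta$ built from the two ground states show that the rank is two. With $\eps_0=\min(\frac12,\gamma_0)$ we obtain the required gap and $\tau\to0$.

Finally, $\Pi$ is bounded on each spectral subspace $\{K\le L\}$. For unit vectors $\psi,\psi'$ in it, \eqref{loc} gives
\[
\langle\psi',\Pi\psi\rangle=\sum_i\bar u_i\langle\zeta_i',\zeta_i\rangle\,e+o(1).
\]
Hence $u_i\to\bar u_i$ and $\|1_{\{K\le L\}}\cP^\perp\Pi\cP\|\to0$. It follows that $y\le C/L+o(1)$ for every $L$.
\end{proof}

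As in the derivation of \eqref{cone}, Lemma \ref{two} provides $c<1$, with $c>|\bar u_i|$, such that
\begin{equation}\label{cone2}
\Sigma_\sigma(\xi-q)\ge\Sigma_\sigma(\xi)-c|q|
\end{equation}
for small $s$, all $\sigma\le\sigma_0$, all $|\xi-\xi_*|\le1$ and all $q$. Fix $\gamma=(1-c)/4$.

\begin{lemma}\label{step}
Take first $\theta$, then $\eta$, then $s$ sufficiently small. Let $\sigma\le\sigma_0$ and $|\xi-\xi_*|\le\sqrt s$. Suppose $H_\sigma(\xi)$ has two levels with $\tau,y,|u_i-\bar u_i|\le\eta$. Then $H_{\theta\sigma}(\xi')$ has two levels for some $\xi'$ with $|\xi'-\xi|\le C\sigma$, and
\begin{gather*}
\tau'\le3\theta\tau+C_\theta(\tau^2+y+\sigma),\qquad y'\le C\theta y+C_\theta\bigl((\tau+y)^2+\sqrt\sigma\bigr),\\
|u_i'-u_i|\le C_\theta(\tau+y+\sqrt\sigma).
\end{gather*}
Here $C$ is independent of $\theta$.
\end{lemma}
\begin{proof}
Let $\sigma'=\theta\sigma$, $S=\{\sigma'<|k|\le\sigma\}$ and $j(u)=\int vf_{ue}$. Let $\Omega_1,\Omega_2\in\Ran\cP$ be normalized eigenvectors of $e\cdot\cP\Pi\cP$. Choose $q=O(\sigma)$ so that
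\[
z=u_iq-j(u_i)+A[\Omega_i]
\]
is the same for $i=1,2$. Put $\xi'=\xi+qe$, $Z=qe-P_S$ and
\[
K=H_{\sigma'}(\xi')-\Sigma_\sigma(\xi)-z=A+Z\cdot\Pi+\tfrac12Z^2+E_S-\varphi(v_S)-z.
\]

\emph{Step 1: a lower bound.} We show that
\begin{equation}\label{crude}
K\ge C^{-1}\bar A-C\eta\sigma.
\end{equation}
Near $\xi_*$, $\Sigma_\cl$ is the minimum of two smooth functions whose gradients at $\xi_*$ are $\bar u_ie$. So there is $r\in(0,\eta]$ such that, for small $s$ and $|p|=r$,
\[
\Sigma_\sigma(\xi+p)\ge\Sigma_\sigma(\xi)+\min_i\bar u_ie\cdot p-\eta r.
\]
By \eqref{poly}, $\bar u_2-2\eta-A/r\le e\cdot\Pi\le\bar u_1+2\eta+A/r$, and the transverse components are bounded by $2\eta+A/r$. Let $U$ be the compression of $e\cdot\Pi$ to $\{A\le\eta r\}$, extended by $\bar u_1$ on the complement. Its spectrum lies within $3\eta$ of $[\bar u_2,\bar u_1]$. Since $\Pi^2\le C(A+1)$, each component of $\Pi-Ue$ is form bounded by $C\eta+C'A$, with $C'$ independent of $s$ and $\sigma$.

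Localize smoothly to $\{E_S\le2\sqrt\sigma\}$ and $\{E_S\ge\sqrt\sigma\}$, at a cost $o(\sigma)$. On the second region, \eqref{cone2} and \eqref{phi} give $K\ge C^{-1}\sqrt\sigma$. On the first,
\[
K\ge\tfrac12A+Ue\cdot Z+(1-C\eta)E_S-\varphi(v_S)-z-C\eta\sigma .
\]
Here $U$ commutes with all operators on $\cF_S$. At a spectral value $u$ of $U$, equation \eqref{square} bounds the terms after $\frac12A$ from below by $uq-j(u)-z-C\eta\sigma$. This is concave in $u$, and is $O(\eta\sigma)$ within $4\eta$ of $u_1$ and $u_2$. Thus \eqref{crude} follows.

\emph{Step 2: the low spectrum.} Let $\Omega_i'=\Omega_i\otimes W(f_{u_ie})\Omega$, and let $\cP_0$ project onto their span. By \eqref{square},
\[
\cP K\cP=D+h+\tfrac12Z^2\cP,\qquad\cP^\perp K\cP=Z\cdot\cP^\perp\Pi\cP.
\]
Here $h$ is the off-diagonal part of $A\cP$, and $D$ is the direct sum of the two displaced field energies. We have $D\cP_0=0$ and $D\ge4\gamma\sigma'(\cP-\cP_0)$. Also $\|h\|\le\tau\sigma$. By \eqref{g}, the two coherent states have overlap at most $\theta^2$, so
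\begin{equation}\label{overlap}
\|\cP_0h\cP_0\|\le\theta^2\tau\sigma.
\end{equation}

By Lemma \ref{hvz}, \eqref{cone2} and \eqref{crude}, the spectrum of $K$ up to $2\gamma\sigma'$ is discrete. Let $\Psi$ be a unit eigenvector with eigenvalue $\lambda\le2\gamma\sigma'$. The operator $K+\varphi(v_S)$ commutes with $E_S$ and is at least $(1-c)E_S-C\sigma$. Hence
\[
\|E_S\Psi\|\le C\|\varphi(v_S)\Psi\|+C\sigma\le C\sigma^{1/2}\|E_S^{1/2}\Psi\|+C\sigma,
\]
so $\|Z\Psi\|\le C\sigma$. The same argument gives $\|Z(D+\sigma)^{-1}\|\le C$.

By \eqref{crude}, $K-\lambda\ge C^{-1}\bar A$ on $\Ran\cP^\perp$. The $\cP^\perp$ component of the eigenvalue equation therefore yields
\begin{equation}\label{perp}
\|\bar A^{1/2}\cP^\perp\Psi\|\le C\sqrt{y\sigma},\qquad\text{and so}\qquad\|\cP\Pi\cP^\perp\Psi\|\le Cy.
\end{equation}
The $\cP$ component reads $(D-\lambda)\cP\Psi=-h\cP\Psi-Z\cdot w$ with $\|w\|\le C(y+\sigma)$. Projecting onto $\cP-\cP_0$ and then onto $\cP_0$, we get
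\begin{equation}\label{par}
\|(\cP-\cP_0)\Psi\|\le C_\theta(\tau+y+\sigma),\qquad\|(\lambda-\cP_0h\cP_0)\cP_0\Psi\|\le C_\theta\sigma(\tau^2+y+\sigma).
\end{equation}
So every such $\Psi$ is close to $\Ran\cP_0$, and there are at most two eigenvalues. The trial vectors $\Omega_i'$ show that there are two. Let $\cP'$ be their spectral projection. Then \eqref{overlap} and \eqref{par} give the bound on $\tau'$, and the new gap is at least $\gamma\sigma'$.

\emph{Step 3: the velocity.} The new velocity is $\Pi'=\Pi+Z$. Choose $\Psi_i\in\Ran\cP'$ with $\cP_0\Psi_i=\Omega_i'$, and put $w_i=(\Pi'-u_ie)\Psi_i$. Then $\|w_i\|\le C$, and \eqref{perp} and \eqref{par} give
\[
\|\cP w_i\|\le C_\theta(\tau+y+\sigma),\qquad\|\bar A^{-1/2}\cP^\perp w_i\|\le C\sqrt{y/\sigma}+C\sigma^{-1/4}.
\]
For the term $\cP^\perp\Pi\cP^\perp\Psi_i$ in the second bound, split at $A=1$. Below this value use $\|1_{\{A\le1\}}\Pi\|\le C$ and $\|\cP^\perp\Psi_i\|\le C\sqrt y$. Above it use $\bar A=\sqrt\sigma$.

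It follows that $|\langle\Psi_j,w_i\rangle|\le C_\theta(\tau+y+\sqrt\sigma)$, which bounds $u_i'-u_i$. Let $A'=H_{\sigma'}(\xi')-\Sigma_{\sigma'}(\xi')$. By \eqref{crude} and the new gap, $\bar A+\sigma'\le CA'$ as forms on $\Ran\cP'^\perp$. By duality,
\[
\|A'^{-1/2}\cP'^\perp w_i\|\le C\sigma'^{-1/2}\|\cP w_i\|+C\|\bar A^{-1/2}\cP^\perp w_i\|.
\]
Since $\cP'^\perp w_i=\cP'^\perp\Pi'\Psi_i$ and $\min(A',\sqrt{\sigma'})^{-1}\le A'^{-1}+\sigma'^{-1/2}$, the bound on $y'$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kink}]
Take $\theta$ so small that also $3\theta\le\frac14$ and $C\theta\le\frac14$. Start from Lemma \ref{two} and iterate Lemma \ref{step} at the scales $\sigma_n=\theta^n\sigma_0$. For $x_n=\tau_n+4C_\theta y_n$ we get
\[
x_{n+1}\le\tfrac12x_n+C_\theta'(x_n^2+\sqrt{\sigma_n}).
\]
For small $s$, the sum $\sum_n(x_n+\sqrt{\sigma_n})$ is therefore as small as we wish, and the hypotheses of Lemma \ref{step} persist. The momenta $\xi_n$ converge to some $\xi_\infty$, and the velocities $u_i^{(n)}$ converge to limits $u_1^\infty\ne u_2^\infty$. With $\Omega_i$ as trial vectors, \eqref{poly} gives
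\[
\Sigma(\xi_n+p)\le\Sigma_{\sigma_n}(\xi_n)+\tau_n\sigma_n+u_i^{(n)}e\cdot p+p^2/2.
\]
By Lemma \ref{shellbasic}, both $u_1^\infty e$ and $u_2^\infty e$ are supergradients at $\xi_\infty$. So $\Sigma$ is not differentiable there.
\end{proof}

\appendix
\section{Positivity and the essential spectrum}
The two lemmas below are variants of known results \cite{F2,Mi,Mo}. We prove them in the form we need.

\begin{lemma}\label{pos}
For $\sigma,R>0$ there is a strictly positive $\phi\in\cF_\sigma$ such that
\[
\langle\psi',e^{-2H_\sigma(\xi)}\psi\rangle\ge\langle\psi',\phi\rangle\langle\phi,\psi\rangle
\]
for all $\psi,\psi'\ge0$ and $|\xi|\le R$. In particular, a ground state is unique and strictly positive.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}(4), it suffices to find $\phi$ with $e^{-H_\sigma(\xi)}\Omega\ge\phi$. Let $S=\{\sigma<|k|\le\Lambda\}$ and expand in $\varphi(v_S)$ by Duhamel's formula. All terms and remainders are non-negative. In the $n$th term keep only creation operators, and project onto the vacuum of $\cF_\Lambda$ between the factors. The numbers $\langle\Omega,e^{-tH_\Lambda(\xi')}\Omega\rangle$ are bounded below by a positive constant for $t\le1$ and $|\xi'|\le R+n\Lambda$. Hence
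\[
(e^{-H_\sigma(\xi)}\Omega)(k_1,\dots,k_n)\ge c_{n,\Lambda}\prod_jv(k_j)\quad\text{on }S^n,
\]
with $c_{n,\Lambda}>0$. A convex combination of these bounds over all $n$ and integer $\Lambda$ gives $\phi$. The last claim is the Perron--Frobenius theorem.
\end{proof}

\begin{lemma}\label{hvz}
For $\sigma>0$, the spectrum of $H_\sigma(\xi)$ below $\inf\{\Sigma_\sigma(\xi-k)+|k|:|k|>\sigma,\ v(k)>0\}$ is discrete.
\end{lemma}
\begin{proof}
Let $v\in L^2$, and suppose that $\lambda$ lies below this threshold and in the essential spectrum. Take weakly null unit vectors $\psi_j$ in the spectral subspaces for $[\lambda-1/j,\lambda+1/j]$. The resolvent $R(k)=(H_\sigma(\xi-k)+|k|-\lambda)^{-1}$ is bounded and norm continuous in $k$. By Lemma \ref{pull},
\[
a(k)\psi_j=v(k)R(k)\psi_j+o(1)\quad\text{in }L^2(dk;\cF_\sigma).
\]
Approximate $vR$ by simple functions. For each $\eps>0$ this gives a finite rank one-boson projection $\pi$ with $\limsup_j d\Gamma(1-\pi)[\psi_j]\le\eps$. Since $N[\psi_j]$ is bounded, $\psi_j$ stays close to a finite-dimensional space, which is a contradiction.

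For $\chi=1$ the argument applies to the cutoff operators on the same Fock space. Their mass shells are uniformly bounded below and converge locally uniformly, so their thresholds converge. Norm resolvent convergence gives the claim.
\end{proof}

\section{The pull-through formula}
\begin{lemma}\label{pull}
Let $\sigma\ge0$ and $\psi\in\mathcal D(H_\sigma(\xi))$, and suppose that $\phi=(H_\sigma(\xi)-\lambda)\psi$ lies in the form domain. Then for almost every $k$
\[
(H_\sigma(\xi-k)+|k|-\lambda)a(k)\psi=v(k)\psi+a(k)\phi.
\]
\end{lemma}
\begin{proof}
Let $S=\{\sigma<|k|\le\Lambda\}$ and $B(\xi)=H_\Lambda(\xi-P_S)+E_S$. This operator acts separately on each configuration in $S$. By the Kato--Rellich theorem, $\psi\in\mathcal D(B(\xi))\subset\mathcal D(E_S)$. Hence
\[
\int_S|k|\,\bigl(B(\xi-k)+|k|+C\bigr)[a(k)\psi]\,dk=\langle E_S\psi,(B(\xi)+C)\psi\rangle<\infty,
\]
so $a(k)\psi$ lies in the form domain for almost every $k\in S$. Test the equation for $\psi$ against $a^\dagger(h)\psi'$. Here $h$ is bounded and supported in $S$ away from $0$, and $\psi'$ lies in the form domain and has a bounded number of bosons in $S$. The commutation relations give the asserted identity paired with $\psi'$. Such $\psi'$ form a form core, and $\Lambda$ is arbitrary.
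\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} A. Abdesselam, D. Hasler: Analyticity of the ground state energy for massless Nelson models. Commun. Math. Phys. 310 (2012).
\bibitem{ACCN} M. Aizenman, J. T. Chayes, L. Chayes, C. M. Newman: Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models. J. Stat. Phys. 50 (1988).
\bibitem{BDP} S. Bachmann, D.-A. Deckert, A. Pizzo: The mass shell of the Nelson model without cut-offs. J. Funct. Anal. 263 (2012).
\bibitem{Dam} T. N. Dam: Non-existence of ground states in the translation invariant Nelson model. arXiv:1808.00088.
\bibitem{DH} T. N. Dam, B. Hinrichs: Absence of ground states in the renormalized massless translation-invariant Nelson model. Rev. Math. Phys. 34 (2022), arXiv:1909.07661.
\bibitem{F1} J. Fr\"ohlich: On the infrared problem in a model of scalar electrons and massless, scalar bosons. Ann. Inst. H. Poincar\'e A 19 (1973).
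\bibitem{F2} J. Fr\"ohlich: Existence of dressed one electron states in a class of persistent models. Fortschr. Phys. 22 (1974).
\bibitem{FS} J. Fr\"ohlich, T. Spencer: The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. Commun. Math. Phys. 84 (1982).
\bibitem{GW} M. Griesemer, A. W\"unsch: On the domain of the Nelson Hamiltonian. J. Math. Phys. 59 (2018), arXiv:1711.10916.
\bibitem{Gr} L. Gross: Existence and uniqueness of physical ground states. J. Funct. Anal. 10 (1972).
\bibitem{HH} D. Hasler, I. Herbst: Absence of ground states for a class of translation invariant models of non-relativistic QED. Commun. Math. Phys. 279 (2008).
\bibitem{HHS} D. Hasler, B. Hinrichs, O. Siebert: Non-Fock ground states in the translation-invariant Nelson model revisited non-perturbatively. J. Funct. Anal. 286 (2024), arXiv:2302.06998.
\bibitem{Mi} T. Miyao: On the semigroup generated by the renormalized Nelson Hamiltonian. J. Funct. Anal. 276 (2019).
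\bibitem{Mo} J. S. M\o ller: The translation invariant massive Nelson model: I. The bottom of the spectrum. Ann. Henri Poincar\'e 6 (2005).
\bibitem{NNS} P. T. Nam, M. Napi\'orkowski, J. P. Solovej: Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations. J. Funct. Anal. 270 (2016).
\bibitem{Ne} E. Nelson: Interaction of nonrelativistic particles with a quantized scalar field. J. Math. Phys. 5 (1964).
\bibitem{Pi} A. Pizzo: One-particle (improper) states in Nelson's massless model. Ann. Henri Poincar\'e 4 (2003).
\bibitem{Sp1} H. Spohn: The polaron at large total momentum. J. Phys. A 21 (1988).
\bibitem{Sp2} H. Spohn: Ground state(s) of the spin-boson Hamiltonian. Commun. Math. Phys. 123 (1989).
\bibitem{Th} D. J. Thouless: Long-range order in one-dimensional Ising systems. Phys. Rev. 187 (1969).
\end{thebibliography}
\end{document}
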